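\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=27truemm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Ass}[Thm]{Assumption}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\J}[1]{\langle #1\rangle}
\newcommand{\D}[1]{\mathscr D(#1)}

\begin{document}

\title[Embedded eigenvalues in crossed fields]{A short proof of the absence of embedded eigenvalues in crossed magnetic and electric fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A charged particle in crossed constant magnetic and electric fields drifts at a right angle to both. Dimassi, Kawamoto and Petkov proved that a potential whose support is narrow enough in the direction of the drift creates no eigenvalues. We give a short self-contained proof of their theorem, under the same smallness condition and with no regularity assumption on the potential. It rests on one weighted bound for the free resolvent, valid at all energies, which follows from the Hermite expansion and the Hausdorff--Young inequality.
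\end{abstract}

\maketitle

\section{Introduction}

Let a charged particle move in a plane, under a constant magnetic field normal to the plane and a constant electric field parallel to it. With the coordinates and normalization of \cite{DKP}, its Hamiltonian on $L^2(\R^2)$ is
\[
H=H_0+V,\qquad H_0=(D_x+y)^2+D_y^2+x,\qquad D=-i\partial ,
\]
where $V$ is real and bounded. The operator $H_0$ is essentially self-adjoint on $C_0^\infty(\R^2)$ (see \cite[Section 2]{FK}), and the free particle drifts along the $y$-axis.

It has been conjectured that a decaying potential never produces an eigenvalue. This is known when $1+\partial_xV>0$ \cite{DP2} and for strong electric fields \cite{AK}. Large eigenvalues were excluded in \cite{DP}, and point interactions were studied in \cite{GM}, \cite{HL}. Further sufficient conditions are due to Adachi and Tsujii \cite{AT}; we know that paper only from its abstract and do not compare the hypotheses. Our subject is the theorem of Dimassi, Kawamoto and Petkov \cite{DKP} on potentials supported in a strip. We write $\J{x}=(1+x^2)^{1/2}$.

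\begin{Ass}\label{A}
The function $V$ is real and measurable, and for some $\eta_0>0$, $A_0>0$ and $s>1/2$,
\[
V(x,y)=0\ \text{ for } |y|>\eta_0,\qquad |V(x,y)|\le A_0\J{x}^{-2s}.
\]
\end{Ass}

Lowering $s$ preserves the assumption. So, as in \cite{DKP}, we fix $s\in(1/2,3/4)$ and put $\gamma=2s-1\in(0,1/2)$. Fix also $F\in C_0^\infty(\R;[0,1])$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$, and set
\[
W_\eta=|y|^{-\gamma}F(y/\eta)\J{x}^{-s}.
\]
Finally, fix any upper bound $\eta_*$ for the widths considered. (It is $\eta_*=1$ in \cite[Proposition 2.9]{DKP}, and some bound is necessary by Remark \ref{R}.) The smallness condition involves the constant in the estimate
\begin{equation}\label{eq:LAP}
\|W_\eta(H_0-\lambda-i\nu)^{-1}W_\eta\|\le C_{R,\gamma}\qquad\text{for }|\lambda|\le R,\quad \nu\in\R\setminus\{0\},\quad 0<\eta<\eta_*,
\end{equation}
which is (1.5) in \cite{DKP}.

\begin{Thm}\label{T}
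{\rm (a)} The estimate \eqref{eq:LAP} holds for every $R>0$, with a finite constant which can be chosen independent of $R$.

{\rm (b)} Let $V$ satisfy Assumption $\ref{A}$ with $\eta_0<\eta_*$, and let $C_{R,\gamma}$ be any constant for which \eqref{eq:LAP} holds. If
\begin{equation}\label{eq:small}
\eta_0^{2\gamma}C_{R,\gamma}A_0<1,
\end{equation}
then $H$ has no eigenvalues in $[-R,R]$. If moreover $R\ge R_0$, where $R_0$ depends only on the fixed data $\gamma$, $F$, $\eta_*$, then $H$ has no eigenvalues at all.
\end{Thm}

This contains Theorem 1.3 of \cite{DKP}. There it is also assumed that $V$ and $\partial_xV$ are continuous and that $\J{x}|\partial_xV|\le A_1$, and $R$ is taken large enough, depending on $A_0$ and $A_1$, for all eigenvalues to lie in $[-R,R]$. For any such $R$, the first conclusion in (b) is their theorem, with the same constant. The second conclusion shows that no a priori bound on the eigenvalues is needed, since one value of $R$ serves for all potentials.

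The proof in \cite{DKP} treats two ranges of energy separately. Large eigenvalues are excluded by a virial identity, which needs weighted commutator estimates for an eigenfunction $\psi$ and a proof that $D_x\psi\in L^2$. At bounded energies, \eqref{eq:LAP} is deduced from Mourre's theorem by means of a fractional Hardy inequality, interpolation, pseudodifferential calculus and almost analytic extensions. We replace both parts by a direct estimate of the spectral density of $H_0$. At a fixed energy, the generalized eigenfunctions are Hermite functions of $x$ multiplied by distinct Fourier modes in $y$. The Hausdorff--Young inequality handles the Fourier modes, and the sum over the Hermite functions reduces to a sum over the values of a quadratic polynomial. The resulting resolvent bound decays with the energy, so all eigenvalues are excluded at once.

The weights $W_\eta$, and the idea of factoring $V$ through them, come from \cite{DKP}. The diagonalization of $H_0$ and the pointwise bound for Hermite functions are classical. The passage from the spectral density to the resolvent is the usual Plemelj--Privalov argument. The last step is the Birman--Schwinger argument, which goes back in this setting to Kato \cite{K}; we use it in the form given for embedded eigenvalues by Frank and Simon \cite{FS}.

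In Section 2 we diagonalize $H_0$ and estimate the sum of Hermite functions. Section 3 contains the resolvent bound, and Section 4 the proof of Theorem \ref{T}. For completeness, the classical Hermite bound is proved in Appendix A. No result of \cite{DKP} is used.

\section{Preliminaries}

Throughout, $n=0,1,2,\dots$ and $N=2n+1$. We write $\|\cdot\|$ for $L^2$ norms and operator norms, and $\D{A}$ for the domain of $A$. Let $h_n$ be the real normalized Hermite functions. They satisfy $-h_n''+t^2h_n=Nh_n$, so $\|h_n'\|^2+\|th_n\|^2=N$.

We use two classical inequalities. The first (see \cite{AW}, or Appendix A) is
\begin{equation}\label{eq:herm}
|h_n(t)|\le C\max\{N^{1/3},|t^2-N|\}^{-1/4},\qquad t\in\R,
\end{equation}
with an absolute constant $C$. The second is the Hausdorff--Young inequality for Fourier coefficients \cite[Chapter XII]{Z}: if $1<r\le2$, $1/r+1/q=1$ and $\phi$ vanishes outside $[-L,L]$, then
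\begin{equation}\label{eq:HY}
\Bigl(\sum_{j\in\mathbb Z}\Bigl|\int e^{ijy}\phi(y)\,dy\Bigr|^q\Bigr)^{1/q}\le C_L\|\phi\|_{L^r}.
\end{equation}
For $L>\pi$ one applies the usual statement on finitely many periods covering $[-L,L]$.

To diagonalize $H_0$, observe that
\[
e^{i(x-1/2)y}H_0\,e^{-i(x-1/2)y}=D_x^2+(x-D_y)^2+D_y+\tfrac14 .
\]
The Fourier transform in $y$ replaces $D_y$ by a real variable $k$. For each $k$ this leaves a harmonic oscillator in $x$, with orthonormal eigenbasis $h_n(x-k)$ and eigenvalues $\mu=k+N+\frac14$. We use $\mu$ instead of $k$ as the variable in the $n$-th component. Thus the formula
\begin{equation}\label{eq:fn}
f_n(\mu)=\frac1{\sqrt{2\pi}}\iint e^{i(N-u-1/2)y}\,h_n(N-u)\,f(x,y)\,dx\,dy,\qquad u=\mu-x-\tfrac14,
\end{equation}
defines a unitary map $f\mapsto(f_n)$ from $L^2(\R^2)$ onto $\bigoplus_nL^2(\R)$ which turns $H_0$ into multiplication by $\mu$. In particular,
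\begin{equation}\label{eq:res}
((H_0-z)^{-1}f,f)=\sum_n\int_\R\frac{|f_n(\mu)|^2}{\mu-z}\,d\mu,\qquad z\notin\R .
\end{equation}

\begin{Lem}\label{L1}
Let $2<p<\infty$ and $0<\theta<\frac{p-2}{24p}$. Then
\[
\bigl\|\bigl(N^\theta h_n(N-u)\bigr)_n\bigr\|_{\ell^p}\le C_{p,\theta}\J{u}^{-\theta},\qquad u\in\R .
\]
\end{Lem}

\begin{proof}
Put $P(N)=(N-u)^2-N$ and $M_n=\max\{N^{1/3},|P(N)|\}\ge1$. Then $N\le M_n^3$ and $(N-u)^2\le2M_n^3$, hence $\J{u}\le1+N+|N-u|\le4M_n^3$. By \eqref{eq:herm},
\[
\bigl|\J{u}^\theta N^\theta h_n(N-u)\bigr|^p\le CM_n^{-\sigma},\qquad \sigma=p\bigl(\tfrac14-6\theta\bigr)>\tfrac12 .
\]
Now $P$ is a monic quadratic polynomial. If $c_1,c_2$ are the real parts of its roots, then $|P(N)|\ge\min_j|N-c_j|^2$. Therefore
\[
\sum_nM_n^{-\sigma}\le\sum_{j=1}^2\sum_n\max\{1,|N-c_j|\}^{-2\sigma},
\]
and since $2\sigma>1$ the right side is bounded independently of $c_1,c_2$.
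\end{proof}

\section{A uniform estimate of the resolvent of $H_0$}

\begin{Prop}\label{P}
Let $2<p<\infty$ and $L>0$. There exist $\delta,C>0$, depending only on $s,p,L$, with the following property. If $a\in L^p(\R)$ is real and vanishes outside $[-L,L]$, then $W=a(y)\J{x}^{-s}$ satisfies
\begin{equation}\label{eq:main}
\|W(H_0-\lambda-i\nu)^{-1}W\|\le C\|a\|_{L^p}^2\J{\lambda}^{-\delta},\qquad\lambda\in\R,\quad\nu\in\R\setminus\{0\}.
\end{equation}
\end{Prop}

Here, as in \eqref{eq:LAP}, the weight may be unbounded, and the norm is that of an operator defined on the dense subspace $\D{W}=\{g\in L^2:Wg\in L^2\}$.

For the proof, fix $0<\theta<\min\{\frac{p-2}{24p},\,s-\frac12\}$. Assume that $\|a\|_{L^p}=1$, take $g\in\D{W}$ with $\|g\|=1$, and put $f=Wg$ and $\rho_n=|f_n|^2$.

\begin{Lem}\label{L2}
For all $\mu\in\R$,
\begin{equation}\label{eq:rho}
\sum_nN^{2\theta}\rho_n(\mu)\le C\J{\mu}^{-2\theta},\qquad|\rho_n'(\mu)|\le C\sqrt N .
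\end{equation}
\end{Lem}

\begin{proof}
Fix $\mu$. The integral \eqref{eq:fn} converges absolutely, and
\[
\sqrt{2\pi}\,f_n(\mu)=\int\J{x}^{-s}h_n(N-u)\,G_n(x)\,dx,\qquad G_n(x)=\int e^{iNy}\Bigl[e^{-i(u+1/2)y}a(y)g(x,y)\Bigr]dy .
\]
The function in brackets does not depend on $n$. Let $\frac1r=\frac12+\frac1p$ and $\frac1q=\frac12-\frac1p$. By \eqref{eq:HY} and H\"older's inequality,
\[
\|(G_n(x))_n\|_{\ell^q}\le C\|a\,g(x,\cdot)\|_{L^r}\le C\|g(x,\cdot)\| .
\]
Minkowski's inequality, H\"older's inequality for sequences and Lemma \ref{L1} now give
\[
\|(N^\theta f_n(\mu))_n\|_{\ell^2}\le C\int\J{x}^{-s}\J{u}^{-\theta}\|g(x,\cdot)\|\,dx\le C\J{\mu}^{-\theta}\int\J{x}^{\theta-s}\|g(x,\cdot)\|\,dx,
\]
where we used $\J{\mu}\le C\J{u}\J{x}$. Since $s-\theta>1/2$, the last integral is at most $C$ by the Cauchy--Schwarz inequality. This proves the first estimate.

For the second, apply the Cauchy--Schwarz inequality to \eqref{eq:fn} and to its derivative in $\mu$. This yields $|f_n|\le\|a\|\le C$ and $|f_n'|\le\|a\|(L+\|h_n'\|)\le C\sqrt N$.
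\end{proof}

\begin{proof}[Proof of Proposition $\ref{P}$]
Put $z=\lambda+i\nu$, $\varepsilon=\J{\lambda}^{-1/2}$ and $I_n=\{\mu:|\mu-\lambda|<\varepsilon N^{-2}\}$. Since $I_n$ is centered at $\lambda$, we have $|\int_{I_n}(\mu-z)^{-1}d\mu|\le\pi$. Subtracting $\rho_n(\lambda)$ from $\rho_n(\mu)$ and using the bound on $\rho_n'$, we get
\[
\Bigl|\int_{I_n}\frac{\rho_n(\mu)}{\mu-z}\,d\mu\Bigr|\le\pi\rho_n(\lambda)+C\varepsilon N^{-3/2}.
\]
Outside $I_n$ we have $|\mu-z|^{-1}\le\varepsilon^{-\theta}N^{2\theta}|\mu-\lambda|^{\theta-1}$. Summing over $n$ in \eqref{eq:res} and using the first estimate in \eqref{eq:rho}, we obtain
\[
|((H_0-z)^{-1}Wg,Wg)|\le C\Bigl(\J{\lambda}^{-2\theta}+\varepsilon+\varepsilon^{-\theta}\int_\R\J{\mu}^{-2\theta}|\mu-\lambda|^{\theta-1}d\mu\Bigr).
\]
The integral is bounded for $|\lambda|\le1$. For $|\lambda|\ge1$ the substitution $\mu=\lambda t$ bounds it by $|\lambda|^{-\theta}\int|t|^{-2\theta}|t-1|^{\theta-1}dt$, and this integral converges because $0<\theta<1/2$. So the right side is at most $C\J{\lambda}^{-\theta/2}$. By polarization,
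\[
|((H_0-z)^{-1}Wg_1,Wg_2)|\le C\J{\lambda}^{-\theta/2}\|g_1\|\|g_2\|,\qquad g_1,g_2\in\D{W}.
\]
As $W$ is self-adjoint, it follows that $(H_0-z)^{-1}Wg_1\in\D{W}$ and that \eqref{eq:main} holds with $\delta=\theta/2$.
\end{proof}

\section{Absence of embedded eigenvalues}

\begin{proof}[Proof of Theorem $\ref{T}$]
Let $K(\lambda)$ be the supremum of the left side of \eqref{eq:LAP} over $\nu\ne0$ and $0<\eta<\eta_*$. Since $\gamma<1/2$, we can choose $2<p<1/\gamma$. The functions $|y|^{-\gamma}F(y/\eta)$ are then uniformly bounded in $L^p$, and they vanish for $|y|>2\eta_*$. Proposition \ref{P} gives
\begin{equation}\label{eq:K}
K(\lambda)\le C\J{\lambda}^{-\delta},\qquad\lambda\in\R,
\end{equation}
which proves (a).

To prove (b), put $W=W_{\eta_0}$ and $U=|y|^\gamma\J{x}^sV$. By Assumption \ref{A}, $U$ is bounded, and almost everywhere
\[
V=WU,\qquad|U|\le\eta_0^{2\gamma}A_0W .
\]
Suppose that $H\psi=\lambda\psi$ with $\psi\ne0$. Then $U\psi\in\D{W}$, and for $\nu>0$ we set
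\[
\psi_\nu=(H_0-\lambda-i\nu)^{-1}(H_0-\lambda)\psi=-(H_0-\lambda-i\nu)^{-1}WU\psi .
\]
In the representation \eqref{eq:fn}, $\psi_\nu$ is $\psi$ multiplied by $(\mu-\lambda)/(\mu-\lambda-i\nu)$. By dominated convergence, $\psi_\nu\to\psi$ in $L^2$ as $\nu\to0$. In particular $U\psi\ne0$, since otherwise every $\psi_\nu$ would vanish. Moreover,
\[
\|U\psi_\nu\|\le\eta_0^{2\gamma}A_0\|W\psi_\nu\|\le\eta_0^{2\gamma}A_0K(\lambda)\|U\psi\| .
\]
Letting $\nu\to0$, we find that every eigenvalue $\lambda$ of $H$ satisfies
\begin{equation}\label{eq:BS}
1\le\eta_0^{2\gamma}A_0K(\lambda).
\end{equation}
Under \eqref{eq:small} this forces $K(\lambda)>C_{R,\gamma}$, which by \eqref{eq:LAP} is impossible for $|\lambda|\le R$.

Finally, $K(0)>0$, because $\operatorname{Im}((H_0-i)^{-1}f,f)>0$ for $f\ne0$. By \eqref{eq:K} there is $R_0$, depending only on $\gamma,F,\eta_*$, such that $K(\lambda)\le K(0)$ for $|\lambda|\ge R_0$. Since $K(0)\le C_{R,\gamma}$, no such $\lambda$ is an eigenvalue either. When $R\ge R_0$ the two ranges cover $\R$.
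\end{proof}

\begin{Rem}
Without \eqref{eq:small}, the inequalities \eqref{eq:K} and \eqref{eq:BS} still show that every eigenvalue satisfies $\J{\lambda}^\delta\le C\eta_*^{2\gamma}A_0$. This is an a priori bound of the kind used in \cite{DKP} to choose $R$. It is independent of $\eta_0$ and involves no derivative of $V$.
\end{Rem}

\begin{Rem}\label{R}
No constant satisfies \eqref{eq:LAP} for all $\eta>0$. Indeed, for $f=W_\eta g$ formula \eqref{eq:res} gives $\liminf_{\nu\searrow0}\operatorname{Im}((H_0-i\nu)^{-1}f,f)\ge\pi|f_0(0)|^2$. By \eqref{eq:fn}, the supremum of $|f_0(0)|^2$ over $\|g\|=1$ is a positive multiple of $\eta^{1-2\gamma}$.
\end{Rem}

\section*{Appendix A}

We prove \eqref{eq:herm} with $C=4$ by Sonin's classical monotonicity argument (compare \cite[Section 7.31]{S}). Write $h=h_n$ and $Q=N-t^2$, so that $h''+Qh=0$. By parity we may take $t\ge0$. The function $E=(h')^2+Qh^2$ satisfies $E'=-2th^2$ and tends to $0$ at infinity. Hence $E$ is nonnegative and decreasing, and $E(0)=\int_\R|t|h^2dt\le\sqrt N$. Define $t_0\ge0$ by $Q(t_0)=N^{1/3}$.

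\smallskip
\emph{The interval $[0,t_0]$.} Put $m=Q^{-1/4}$, $w=h/m$ and $v=mh'-m'h$. Then
\[
w'=\frac{v}{m^2},\qquad v'=-\frac{\Lambda w}{m^2},\qquad\Lambda=1+m^3m''=1+\frac1{2Q^2}+\frac{5t^2}{4Q^3}.
\]
Since $\Lambda$ increases, $(w^2+v^2/\Lambda)'=-v^2\Lambda'/\Lambda^2\le0$. Therefore
\[
w^2+v^2/\Lambda\le w(0)^2+v(0)^2=E(0)/\sqrt N\le1,
\]
and in particular $|h|\le Q^{-1/4}$.

\smallskip
\emph{The interval $[t_0,\sqrt N]$.} At $t_0$ we have $\Lambda<4$, $m=N^{-1/12}$ and $0\le m'\le\frac12N^{1/12}$. So at this point $|h|\le N^{-1/12}$ and $|h'|=|m'w+v/m|\le\frac52N^{1/12}$, whence $E(t_0)\le9N^{1/6}$. Thus $|h'|\le\sqrt E\le3N^{1/12}$ on the whole interval. Its length is at most $N^{-1/6}$, so $|h|\le4N^{-1/12}$ on it.

\smallskip
\emph{The half-line $t\ge\sqrt N$.} Here $(h^2)''=2(h')^2-2Qh^2\ge0$. Since $h^2$ is convex and tends to $0$, both $h^2$ and $|hh'|$ decrease. Their values at $\sqrt N$ give $|h|\le4N^{-1/12}$ and $|hh'|\le12$. Finally, $E\ge0$ means that $|Q|^{1/2}|h|\le|h'|$, so $|Q|^{1/2}h^2\le12$. This proves \eqref{eq:herm}. \qed

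\begin{thebibliography}{99}

\bibitem{AK} T. Adachi and M. Kawamoto, \emph{Avron--Herbst type formula in crossed constant magnetic and time-dependent electric fields}, Lett. Math. Phys. \textbf{102} (2012), 65--90.

\bibitem{AT} T. Adachi and Y. Tsujii, \emph{On spectral and scattering theory for one-body quantum systems in crossed constant electric and magnetic fields}, Rev. Math. Phys. \textbf{36} (2024), 2450011.

\bibitem{AW} R. Askey and S. Wainger, \emph{Mean convergence of expansions in Laguerre and Hermite series}, Amer. J. Math. \textbf{87} (1965), 695--708.

\bibitem{DKP} M. Dimassi, M. Kawamoto and V. Petkov, \emph{Absence of embedded eigenvalues for Hamiltonian with crossed magnetic and electric fields}, Rev. Math. Phys. \textbf{33} (2021); arXiv:2003.02000. Numbering refers to the arXiv version.

\bibitem{DP2} M. Dimassi and V. Petkov, \emph{Spectral shift function for operators with crossed magnetic and electric fields}, Rev. Math. Phys. \textbf{22} (2010), 355--380.

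\bibitem{DP} M. Dimassi and V. Petkov, \emph{Spectral problems for operators with crossed magnetic and electric fields}, J. Phys. A \textbf{43} (2010), 474015.

\bibitem{FK} C. Ferrari and H. Kova\v{r}\'{\i}k, \emph{On the exponential decay of magnetic Stark resonances}, Rep. Math. Phys. \textbf{56} (2005), 197--207.

\bibitem{FS} R. L. Frank and B. Simon, \emph{Eigenvalue bounds for Schr\"odinger operators with complex potentials. II}, J. Spectr. Theory \textbf{7} (2017), 633--658.

\bibitem{GM} S. Gyger and P. A. Martin, \emph{Lifetimes of impurity states in crossed magnetic and electric fields}, J. Math. Phys. \textbf{40} (1999), 3275--3282.

\bibitem{HL} E. H. Hauge and J. M. J. van Leeuwen, \emph{Bound states and metastability near a scatterer in crossed electromagnetic fields}, Physica A \textbf{268} (1999), 525--552.

\bibitem{K} T. Kato, \emph{Wave operators and similarity for some non-selfadjoint operators}, Math. Ann. \textbf{162} (1966), 258--279.

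\bibitem{S} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, Amer. Math. Soc. Colloq. Publ. \textbf{23}, revised ed., Providence, 1959.

\bibitem{Z} A. Zygmund, \emph{Trigonometric Series}, Vols. I, II, 2nd ed., Cambridge University Press, 1968.

\end{thebibliography}
\end{document}
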